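\documentclass[leqno,12pt]{article}
\usepackage{amsmath, amssymb}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\newtheorem{problem}[theorem]{\indent\sc Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{example}[theorem]{\indent\sc Example}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\lin}{\mathrm{lin}\,}
\newcommand{\lcm}{\mathrm{lcm}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\Vol}{\mathrm{Vol}}

\title{\uppercase{Polytopes of Bounded Facet Width and the Integer Programming Gap}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

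\maketitle

\begin{abstract}
By a theorem of Sullivant, a lattice polytope is compressed exactly when it has width one in every facet direction. We extend this theorem to arbitrary facet width $w$. Pulling triangulations in dimension $d$ can then have simplices of volume $w^d$, but we show that the obstructions to integrality are governed by $\lcm(1,\ldots,w)$. This number annihilates the lattice torsion of every face. The gap for maximizing a coordinate and the degrees of reverse lexicographic Gr\"obner bases are at most $\lcm(1,\ldots,w)$ times a polynomial in $d$ and $w$, and the factor $\lcm(1,\ldots,w)$ is necessary. As an application, we find the exact gap for upper bounds on cell entries in the binary graph models without $K_4$ minors, which include the cycles.
\end{abstract}

\section{Introduction}

Stanley \cite{St} called a lattice polytope compressed if all of its pulling triangulations are unimodular. Ohsugi and Hibi \cite{OH} showed that integral slices of the unit cube are compressed. Sullivant \cite[Theorem 2.4]{Su} proved that there are no others: a polytope is compressed if and only if its lattice points have lattice distance at most one from every facet. He deduced that these are the polytopes for which linear programming solves the integer problem of maximizing a coordinate \cite[Theorem 4.3]{Su}, and he asked how the integer programming gap behaves when the condition on facets fails. Polytopes satisfying the condition have since been studied extensively, often under the name $2$-level polytopes \cite{FMP,GPT,HPPS,KW}.

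In this paper we allow the distances to be as large as an arbitrary integer $w$. The inductive proof for $w=1$ then loses a factor $w$ in each dimension, and the volumes of simplices really do grow like $w^d$. The general estimates for integrality gaps \cite{CKPW,CGST}, for degrees of toric ideals \cite[Chapter 4]{Sturm} and for the structure of sumsets \cite{GSW} involve volumes or subdeterminants, so they are exponential in $d$ already for $w=2$. Estimates through circuit imbalances \cite{ENV} require control of all circuits, which the facets do not provide even for the unit cube.

Our main result is that the loss does not accumulate. For fixed $w$, the exponent of the lattice torsion is bounded independently of $d$, and the gap and the degrees of reverse lexicographic Gr\"obner bases are polynomial in $d$. The case $w=1$ is Sullivant's theorem. The bound on torsion is exactly optimal, and the other bounds are optimal up to factors polynomial in $d$ and $w$. In particular, the worst gap is polynomial in $d$ if and only if $w=O(\log d)$. We do not determine the exact power of $d$: for fixed $w\ge2$ the worst gap lies between constant multiples of $d$ and $d^4$.

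The paper is arranged as follows. Section 2 states the main theorem, proves the parts about lattices and triangulations, and constructs a point of small degree in the conductor. Section 3 uses this point to bound Gr\"obner bases. Section 4 bounds the gap and gives the examples that show sharpness. Section 5 turns to contingency tables and to the cycle models that Sullivant proposed as a test case.

\section{Polytopes of bounded facet width}

A \emph{configuration} is a finite set $A$ of integer vectors on which some linear functional, denoted $\deg$, is identically one. Let $d$ be the dimension of $P_A=\conv(A)$ and put $n=d+1$. We write $\Lambda=\zz A$ for the lattice, $\nn A$ for the semigroup and $C$ for the cone generated by $A$, and we work in the linear span of $A$. The configuration is \emph{normal} if $\nn A=\Lambda\cap C$. For a face $G$ of $C$ put
$$A_G=A\cap G,\qquad \Lambda_G=\Lambda\cap\lin G,\qquad M_G=\zz A_G .$$
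The finite group $\Lambda_G/M_G$ is the \emph{torsion} of $G$.

\begin{definition}
For a facet $F$ of $C$, let $\ell_F$ be the linear functional that vanishes on $F$, is nonnegative on $C$, and maps $\Lambda$ onto $\zz$. The \emph{facet width} $w(A)$ is the maximum of $\ell_F(a)$ over all facets $F$ and all $a\in A$.
\end{definition}

If $w(A)\le w$, the map $x\mapsto(\ell_F(x))_F$ identifies $P_A$ with the intersection of a cube $[0,w]^f$ and an affine subspace. Conversely, the lattice points of an integral polytope of this form have facet width at most $w$. So the hypothesis $w(A)\le w$ extends both conditions (2) and (3) of \cite[Theorem 2.4]{Su}. It is inherited by $A_G$, since every facet of $G$ has the form $G\cap F$ and is cut out by the integral functional $\ell_F$.

\begin{definition}
A \emph{flag basis} is a set $\sigma=\{v_1,\ldots,v_n\}\subseteq A$ together with faces $\{0\}=G_0\subset G_1\subset\cdots\subset G_n=C$ such that $\dim G_k=k$ and $v_k\in G_k\setminus G_{k-1}$. Its volume is $\Vol(\sigma)=[\Lambda:\zz\sigma]$.
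\end{definition}

Given an ordering of $A$, the pulling triangulation joins the first point to the pulling triangulations of the facets that do not contain it. Thus all of its maximal simplices are flag bases. The same ordering $a_1,a_2,\ldots$ defines a reverse lexicographic order: for monomials of equal degree, $x^u\succ x^{u'}$ if the first nonzero entry of $u-u'$ is negative. The toric ideal $I_A$ is spanned by the binomials $x^u-x^{u'}$ with $Au=Au'$.

\begin{definition}
For $a\in A$ and $b\in\nn A$, let
$$IP_a(b)=\max\{k\in\nn : b-ka\in\nn A\},\qquad LP_a(b)=\max\{\lambda\in\rr : b-\lambda a\in C\}.$$
These are the maxima of $x_a$ subject to $Ax=b$ and $x\ge0$, with and without the requirement that $x$ be integral. The supremum of $LP_a(b)-IP_a(b)$ over all $a$ and $b$ is denoted by $\gap(A)$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $A$ be a configuration of dimension $d\ge1$ and facet width at most $w$. Put $n=d+1$ and $L=\lcm(1,\ldots,w)$.
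\begin{enumerate}
\item For every face $G$ we have $L\Lambda_G\subseteq M_G$.
\item If $\sigma$ is a maximal simplex of a pulling triangulation, then every class in $\Lambda/\zz\sigma$ contains a sum of at most $dL\log_2w$ points of $A$.
\item Every minimal generator of a reverse lexicographic initial ideal of $I_A$ has exponents at most $n^4w^4L$ and degree at most $n^5w^4L$. If $A$ is normal, these bounds can be replaced by $w$ and $nw$.
\item If $A$ is normal, then $\gap(A)=1-1/w(A)$. Otherwise
$$1\le\gap(A)\le n^4w^4L .$$
\end{enumerate}
\end{theorem}

For $w=1$, part (2) says that every pulling triangulation is unimodular. Then $A$ is normal, the initial ideals are squarefree by (3), and the gap is zero by (4). Conversely, suppose $\ell_F(a)\ge2$. As in \cite{Su}, pulling $a$ first produces a simplex that is not unimodular, and (4) gives a gap of at least $1/2$. This recovers Theorems 2.4 and 4.3 of \cite{Su}. The next example shows why volumes cannot be used when $w\ge 2$.

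\begin{example}
Take all lattice points of $[0,2]^d$, so that $w=2$. Order them beginning with $2e_d+e_{d-1},\ldots,2e_2+e_1,2e_1,0$. These $d+1$ points form a simplex $\sigma$ of the pulling triangulation, and $\Lambda/\zz\sigma$ is cyclic of order $2^d$.
\end{example}

Part (1) is the following lemma applied to $\Lambda_G$ and $A_G$. In the lemma the lattice need not be generated by $A$. This lets us enlarge it at each step of the induction, which is what prevents the loss of a factor.

\begin{lemma}\label{lem:torsion}
Let $\Lambda$ be a lattice of rank $n\ge1$, and let $A\subset\Lambda$ be a finite set generating a pointed cone of dimension $n$. Suppose that every facet $F$ of the cone is defined by a functional $\ell_F$ that is integral on $\Lambda$ and whose nonzero values on $A$ are positive divisors of $L$. Then $L\Lambda\subseteq\zz A$.
\end{lemma}

\begin{proof}
We use induction on $n$. If $n=1$, write $\Lambda=\zz u$ and take a nonzero point $a=mu$ of $A$. Then $m$ divides $\ell_{\{0\}}(a)$, so it divides $L$, and $Lu\in\zz a$.

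Let $n\ge2$. After dividing by positive integers, we may assume that $\ell_F(\Lambda)=\zz$ for every $F$. Since the cone is pointed, the $\ell_F$ span the dual space, so
$$\Lambda'=\{x:\ell_F(x)\in\zz\mbox{ for all }F\}$$
is a lattice containing $\Lambda$. The hypotheses hold for $\Lambda'$, and the conclusion for $\Lambda'$ implies the conclusion for $\Lambda$. We may therefore assume that $\Lambda=\Lambda'$. Now the $\ell_F$ generate the dual lattice $\Lambda^*$, and each of them still maps $\Lambda$ onto $\zz$.

Put $\Lambda_F=\Lambda\cap\ker\ell_F$. The facets of $F$ are defined by restrictions of functionals $\ell_{F'}$, so $L\Lambda_F\subseteq\zz A$ by induction. It suffices to show that $\sum_F\Lambda_F=\Lambda$. If not, there are a prime $p$ and a nonzero homomorphism $\varphi:\Lambda\to\zz/p\zz$ that vanishes on every $\Lambda_F$. Since $\ell_F$ induces an isomorphism $\Lambda/\Lambda_F\cong\zz$, the map $\varphi$ is a nonzero multiple of $\ell_F$ modulo $p$. Hence all the $\ell_F$ lie on one line of the vector space $\Lambda^*/p\Lambda^*$. They span this space, which has dimension $n\ge2$, a contradiction.
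\end{proof}

Fix a flag basis $\sigma$, and abbreviate $A_{G_k}$, $\Lambda_{G_k}$, $M_{G_k}$ to $A_k$, $\Lambda_k$, $M_k$. Let $\lambda_k$ be the functional that maps $\Lambda_k$ onto $\zz$, vanishes on $G_{k-1}$, and is nonnegative on $G_k$. Some $\ell_F$ restricts to a positive integer multiple of $\lambda_k$, so $0\le\lambda_k\le w$ on $A_k$. Put $h_k=\lambda_k(v_k)$ and
$$\Gamma_k=M_k/(M_{k-1}+\zz v_k).$$
The next lemma counts along a chain of subgroups, as is usual for Gomory's group relaxations \cite{Go}. Its content is that part (1) keeps every step of the chain short.

\begin{lemma}\label{lem:repair}
There are integers $R_k\ge0$ such that every element of $\Gamma_k$ is represented by a sum of at most $R_k$ points of $A_k$, and
$$R:=R_1+\cdots+R_n\le dL\log_2w .$$
\end{lemma}

\begin{proof}
We have $[\Lambda_k:\Lambda_{k-1}+\zz v_k]=h_k$, and $v_k$ lies outside $\lin G_{k-1}$. Computing the index of $\zz\sigma$ along the $\Lambda_k$ and along the $M_k$, we get
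$$\Vol(\sigma)=h_1\cdots h_n=|\Gamma_1|\cdots|\Gamma_n| .$$
Also $h_1=1$, because $v_1$ has degree one. So $\Vol(\sigma)\le w^d$. If $w=1$, all the groups are trivial and we take $R_k=0$. Assume $w\ge2$.

For $x\in M_k$, the point $h_kx-\lambda_k(x)v_k$ lies in $\Lambda_{k-1}$. By part (1), its $L$-th multiple lies in $M_{k-1}$. Hence every element of $\Gamma_k$ has order at most $wL$.

Adjoin points of $A_k$ one at a time to obtain a strictly increasing chain of subgroups from $0$ to $\Gamma_k$. The successive indices $t_j$ satisfy $2\le t_j\le wL$, and their product is $|\Gamma_k|$. Every element of $\Gamma_k$ is a sum that uses the $j$-th point at most $t_j-1$ times, so we may take $R_k=\sum_j(t_j-1)$.

We have $wL\ge2^w$. This is immediate for $2\le w\le6$, and $L\ge2^w$ for $w\ge7$ by \cite{Na}. Since $(t-1)/\log_2t$ is increasing for $t>1$,
$$t_j-1\le\frac{wL-1}{\log_2(wL)}\,\log_2t_j\le L\log_2t_j .$$
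Summing over $j$ and $k$ gives $R\le L\log_2\Vol(\sigma)\le dL\log_2w$.
\end{proof}

Part (2) follows. Given $x\in\Lambda=M_n$, subtract at most $R_n$ points of $A$ and an integer multiple of $v_n$ to reach $M_{n-1}$, and continue down the flag.

In that procedure the multiples of the $v_k$ can be negative and exponentially large. For parts (3) and (4) we need nonnegative representations, and the following invariant measures their cost.

\begin{definition}
A \emph{conductor point} for a face $G$ is a point $c\in\nn A_G$ such that $c+(M_G\cap G)\subseteq\nn A_G$. Let $N=N(A)$ be the least nonnegative integer such that every face has a conductor point of degree at most $N$.
\end{definition}

If $A$ is normal, then $N=0$. In particular $N=0$ when $w=1$.

\begin{proposition}\label{prop:conductor}
If $w\ge2$, then $N\le\frac23n^3w^2L$.
\end{proposition}

\begin{proof}
We first treat the face $C$. Fix a flag basis, and put
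$$g_k=v_1+\cdots+v_k,\qquad \beta_k=wR_k+kw^2,\qquad c_k=wR_kv_k+\beta_kg_{k-1},$$
where $g_0=0$. We claim that for $1\le k\le n$,
\begin{equation}\label{eq:step}
c_k+(M_k\cap G_k)\subseteq\nn A+(M_{k-1}\cap G_{k-1}).
\end{equation}

Let $r\in M_k\cap G_k$. By Carath\'eodory's theorem, $r$ is a nonnegative combination of at most $k$ points of $A_k$. Rounding the coefficients down gives $r=y+r'$, where $y\in\nn A_k$ and $r'\in M_k$ is a combination of at most $k$ points of $A_k$ with coefficients in $[0,1)$. By Lemma \ref{lem:repair},
$$r'=y'+tv_k+m,$$
where $y'$ is a sum of at most $R_k$ points of $A_k$, $t\in\zz$, and $m\in M_{k-1}$. Applying $\lambda_k$ gives $th_k=\lambda_k(r')-\lambda_k(y')$, and therefore
$$-wR_k\le t\le kw .$$

Let $F$ be a facet of $C$. If $F$ contains $G_{k-1}$, then $\ell_F$ vanishes on $m$ and on $g_{k-1}$. If not, then $\ell_F(g_{k-1})\ge1$, because $v_1,\ldots,v_{k-1}$ span $\lin G_{k-1}$. Moreover
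$$\ell_F(m)=\ell_F(r')-\ell_F(y')-t\,\ell_F(v_k)\ge-wR_k-kw^2=-\beta_k .$$
Thus $m+\beta_kg_{k-1}$ lies in $C$, and so in $M_{k-1}\cap G_{k-1}$. The identity
$$c_k+r=y+y'+(t+wR_k)v_k+(m+\beta_kg_{k-1})$$
proves (\ref{eq:step}).

Applying (\ref{eq:step}) for $k=n,\ldots,1$ shows that $c=c_1+\cdots+c_n$ is a conductor point for $C$. Since $R\le nwL$, its degree is
$$\sum_{k=1}^n\bigl(kwR_k+k(k-1)w^2\bigr)\le nwR+\frac{n^3w^2}{3}\le n^2w^2L+\frac{n^3w^2}{3}.$$
Any other nonzero face $G$ is handled by applying this to the configuration $A_G$, which has smaller dimension and facet width at most $w$. The zero face has the conductor point $0$. Finally, $n\ge2$ and $L\ge2$, so the last expression is at most $\frac23n^3w^2L$.
\end{proof}

The pulling triangulation expresses a lattice point of $C$ with denominators as large as $w^d$. We can now do much better.

\begin{corollary}\label{cor:denom}
If $b\in\Lambda\cap C$, then $Kb\in\nn A$ for $K=n^3w^3L$.
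\end{corollary}

\begin{proof}
Let $G$ be the smallest face containing $b$, and let $c$ be a conductor point for $G$ of degree at most $N$. By part (1), $Kb\in M_G$. If $F$ is a facet not containing $G$, then $\ell_F(Kb)\ge K\ge wN\ge\ell_F(c)$. Hence $Kb-c\in M_G\cap G$, and $Kb\in\nn A$.
\end{proof}

\section{Gr\"obner bases}

In this section we prove part (3) of Theorem \ref{thm:main}. For a finite multiset $X$ of points of $A$, let $\Sigma X$ be its sum, and let $X_G$ consist of the members of $X$ that lie in the face $G$. We need two lemmas. The first splits a multiset into a small part and a part that is deep inside a face. A related splitting, with thresholds given by subdeterminants, is used in \cite{GSW}.

\begin{lemma}\label{lem:peel}
For every multiset $X$ and every $s\ge0$ there is a face $G$ such that at most $ns$ members of $X$ lie outside $G$, and $\ell_F(\Sigma X_G)\ge s$ for every facet $F$ of $C$ not containing $G$.
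\end{lemma}

\begin{proof}
Begin with $G=C$. Suppose that some facet $F$ not containing $G$ has $\ell_F(\Sigma X_G)<s$. Then fewer than $s$ members of $X_G$ lie outside $F$, and we replace $G$ by $G\cap F$. The dimension drops, so this happens at most $n$ times.
\end{proof}

\begin{lemma}\label{lem:rounds}
For every multiset $X$ and every integer $B\ge1$ there is a submultiset $X'$, formed from at most $B$ linearly independent sets, such that
$$\ell_F(\Sigma X')\ge\min\{B,\ell_F(\Sigma X)\}\quad\mbox{for every facet }F.$$
\end{lemma}

\begin{proof}
Repeat the following $B$ times: among the remaining members of $X$, choose a basis of their linear span and move it to $X'$. If all members left at the end lie in $F$, then $\ell_F(\Sigma X')=\ell_F(\Sigma X)$. Otherwise each of the $B$ bases contains a point outside $F$, and $\ell_F(\Sigma X')\ge B$.
\end{proof}

\begin{proposition}\label{prop:small}
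Put $B=w(1+(nw+1)N)$. Suppose that $a\in A$ and $\Sigma X-a\in\nn A$. Then $X$ has a submultiset $X'$, formed from at most $B$ linearly independent sets, such that $\Sigma X'-a\in\nn A$.
\end{proposition}

\begin{proof}
Write $\Sigma X-a=\Sigma Z$, and apply Lemma \ref{lem:peel} to $Z$ with $s=wN$. Let $G$ be the resulting face, let $Y=Z\setminus Z_G$, and let $c$ be a conductor point for $G$ of degree at most $N$. The point
$$p=a+\Sigma Y+c$$
of $\nn A$ has degree at most $1+nwN+N$, so $\ell_F(p)\le B$ for every facet $F$. Moreover $\Sigma X-p=\Sigma Z_G-c$ lies in $M_G$. It also lies in $G$, since $\ell_F(\Sigma Z_G)\ge wN\ge\ell_F(c)$ whenever $F$ does not contain $G$.

Take $X'$ from Lemma \ref{lem:rounds}. Both $B$ and $\ell_F(\Sigma X)$ are at least $\ell_F(p)$, so $\Sigma X'-p\in C$. If $F$ contains $G$, then $\ell_F(\Sigma X)=\ell_F(p)\le\ell_F(\Sigma X')$, so all members of $X\setminus X'$ lie in $F$. As $G$ is the intersection of the facets containing it, they lie in $G$. Therefore
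$$\Sigma X'-p=(\Sigma X-p)-\Sigma(X\setminus X')\in M_G\cap C=M_G\cap G .$$
It follows that $\Sigma X'-a=\Sigma Y+c+(\Sigma X'-p)$ lies in $\nn A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Let $x^u$ be a minimal generator of the initial ideal. There is a monomial $x^{u'}\prec x^u$ with $Au'=Au$, and by minimality $u$ and $u'$ have disjoint supports. Let $j$ be the first index in either support. Then $u'_j>0$, and $u$ is supported on indices greater than $j$. In particular $Au-a_j\in\nn A$.

Proposition \ref{prop:small} gives nonnegative integer vectors $u''\le u$ and $z$ with $Au''=a_j+Az$, where $u''$ has entries at most $B$ and total at most $nB$. The first nonzero entry of $u''-e_j-z$ is negative, so $x^{u''}\succ x_jx^z$. Thus $x^{u''}$ lies in the initial ideal, and $u''=u$.

If $A$ is normal, then $N=0$ and $B=w$. Otherwise $w\ge2$ and $nw+1\le\frac54nw$. By Proposition \ref{prop:conductor},
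$$B\le w+\tfrac56n^4w^4L\le n^4w^4L .$$
This gives the stated bounds.
\end{proof}

\section{Facet width in linear optimization}

We now prove part (4). The link between integer rounding and normality, used at the start of the proof, is classical \cite{BT}. The main point is the upper bound for configurations that are not normal.

\begin{proof}[Proof of Theorem \ref{thm:main}(4)]
From the facet description of $C$,
\begin{equation}\label{eq:lp}
LP_a(b)=\min\{\ell_F(b)/\ell_F(a):\ell_F(a)>0\}.
\end{equation}
Suppose that $A$ is normal. Then $IP_a(b)=\lfloor LP_a(b)\rfloor$, so $\gap(A)\le1-1/w(A)$. Choose $F$ and $a$ with $\ell_F(a)=w(A)$, and choose $x\in\Lambda$ with $\ell_F(x)=w(A)-1$. The sum $g$ of the points of $A_F$ is positive under every facet functional except $\ell_F$. For large $k$, the point $b=x+kg$ therefore lies in $\Lambda\cap C=\nn A$ and has $LP_a(b)=1-1/w(A)$. This proves equality.

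Suppose that $A$ is not normal, so that $w\ge2$. Any point of $\Lambda\cap C$ outside $\nn A$ can be moved into $\nn A$ by adding points of $A$ one at a time. The last step gives $h\in C\setminus\nn A$ and $a\in A$ with $h+a\in\nn A$. Then $IP_a(h+a)=0$ and $LP_a(h+a)\ge1$.

For the upper bound, let $a\in A$ and $b\in\nn A$. Subtracting $IP_a(b)\,a$ from $b$ lowers both optima by the same amount, so we may assume $b-a\notin\nn A$. Write $b=\Sigma X$ and apply Lemma \ref{lem:peel} with $s=w(N+1)$. Let $G$ be the resulting face, and let $c$ be a conductor point for $G$ of degree at most $N$.

If $a$ were in $G$, then $\Sigma X_G-a-c$ would lie in $M_G\cap G$ by the choice of $s$. This would give $\Sigma X_G-a\in\nn A$, and hence $b-a\in\nn A$. So $a\notin G$, and some facet $F$ contains $G$ but not $a$. Only the members of $X$ outside $G$ contribute to $\ell_F(b)$. By (\ref{eq:lp}) and Proposition \ref{prop:conductor},
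$$LP_a(b)\le\ell_F(b)\le wns=nw^2(N+1)\le n^4w^4L ,$$
which completes the proof.
\end{proof}

A single family shows that $L$ is needed in all four parts of the theorem.

\begin{example}\label{ex:box}
Let $q_1,\ldots,q_s$ be pairwise coprime integers between $2$ and $w$, with product $Q$. Let $m\ge1$ and $d=ms$. Consider the box
$$0\le x_{jk}\le q_k\qquad(1\le j\le m,\ 1\le k\le s),$$
placed at height $x_0=1$. Let $A$ consist of its vertices and of points $u_1,\ldots,u_m$, where $u_j$ has $x_{jk}=1$ for all $k$ and $x_{ik}=0$ for $i\ne j$.

Let $\Lambda_0$ be the lattice generated by the vertices. By the Chinese remainder theorem, $\zz^{d+1}/\Lambda_0\cong(\zz/Q\zz)^m$, and the $u_j$ map to the standard generators. So $\Lambda=\zz^{d+1}$. The facet functionals are $x_{jk}$ and $q_kx_0-x_{jk}$, and $w(A)\le w$. Order $A$ with the vertices first.
\begin{enumerate}
\item If $m\ge2$, the facet $F$ given by $x_{11}=q_1x_0$ contains no $u_j$, so $M_F\subseteq\Lambda_0$. The vector with $x_{2k}=1$ for all $k$ and all other coordinates zero lies in $\Lambda_F$ and has order $Q$ modulo $\Lambda_0$. So the torsion of $F$ has exponent divisible by $Q$.
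\item The pulling triangulation uses only vertices. For each of its maximal simplices $\sigma$, a sum of points of $A$ congruent to $-(u_1+\cdots+u_m)$ modulo $\zz\sigma$ uses every $u_j$ at least $Q-1$ times. So it has at least $m(Q-1)$ terms.
\item The point $Qu_1$ is a sum of $Q$ vertices, while $(Q-1)u_1$ has only one representation. So the $Q$-th power of the variable of $u_1$ is a minimal generator of the initial ideal.
\item The point $b=(Q-1)(u_1+\cdots+u_m)$ has only one representation. If $o$ is the vertex with all $x_{jk}=0$, then $IP_o(b)=0$, while (\ref{eq:lp}) gives
$$LP_o(b)=\min_k\Bigl(m(Q-1)-\frac{Q-1}{q_k}\Bigr)\ge\Bigl(m-\frac12\Bigr)(Q-1).$$
\end{enumerate}
If the $q_k$ are the largest powers of the primes that do not exceed $w$, then $Q=L$, and $s$ is the number $\pi(w)$ of primes up to $w$. Thus part (1) of Theorem \ref{thm:main} is best possible, and part (2) has the correct order in $d$ for each fixed $w\ge2$.
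\end{example}

\begin{corollary}\label{cor:worst}
Let $\gamma(d,w)$ be the supremum of the gaps of configurations of dimension at most $d$ and facet width at most $w$. If $w\ge2$ and $d\ge\pi(w)$, then
$$\frac{d}{8\pi(w)}\,L\ \le\ \gamma(d,w)\ \le\ (d+1)^4w^4L .$$
For a function $w=w(d)$, the quantity $\gamma(d,w)$ is bounded by a polynomial in $d$ if and only if $w=O(\log d)$.
\end{corollary}

\begin{proof}
For the lower bound take $m=\lfloor d/\pi(w)\rfloor$ in Example \ref{ex:box}. Then $m-\frac12\ge d/(4\pi(w))$ and $L-1\ge L/2$. The last assertion follows from $\log L\sim w$, on applying the lower bound with $\min\{w,d\}$ in place of $w$.
\end{proof}

When $w$ is large compared with $d$, the proof of Lemma \ref{lem:repair} also gives $R\le\Vol(\sigma)\le w^d$. Hence $L$ may be replaced by $\min\{L,w^d\}$ in Proposition \ref{prop:conductor} and in parts (3) and (4). For $d\le\pi(w)$, Example \ref{ex:box} gives a gap of at least $(q_1\cdots q_d-1)/2$, where the $q_k$ are the $d$ largest primes up to $w$.

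\section{Applications in statistical disclosure limitation}

Suppose that an agency publishes the margins of a multiway table that are indexed by the facets of a simplicial complex $\Delta$. Let $A_\Delta$ be the matrix that computes these margins. Its columns correspond to the cells of the table. The largest value of a cell $a$ that is consistent with the published vector $b$ is $IP_a(b)$, and in practice it is estimated by $LP_a(b)$. The rank of $A_\Delta$ is at most the number of published totals, which can be far smaller than the number of cells.

\begin{corollary}
Suppose that $r$ totals are published and that $A_\Delta$ has facet width at most $w$. Then the linear programming bound on any cell exceeds the true maximum by at most $r^4w^4L$. Moreover, the model has a Markov basis of degree at most $r^5w^4L$.
\end{corollary}

\begin{proof}
Apply parts (3) and (4) of Theorem \ref{thm:main} with $n\le r$. A binomial generating set of the toric ideal is a Markov basis by \cite{DS}.
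\end{proof}

For normal models we obtain the gap exactly. Suppose that all variables are binary and that $\Delta$ is a graph. We use three known facts.

First, $A_\Delta$ is normal if and only if $\Delta$ has no $K_4$ minor \cite[Theorem 1]{Su2}. Second, let $\widetilde\Delta$ be obtained by joining a new vertex to all vertices of $\Delta$. Then an affine isomorphism carries the columns of $A_\Delta$ onto the cut vectors of $\widetilde\Delta$ \cite{DL}. Third, consider a graph with no $K_5$ minor. By \cite{BM}, its cut polytope is described by the bounds $0\le x_e\le1$ and the facet defining inequalities
\begin{equation}\label{eq:cycle}
\sum_{e\in S}x_e-\sum_{e\in Z\setminus S}x_e\le|S|-1,
\end{equation}
where $Z$ is the edge set of an induced cycle and $S\subseteq Z$ has odd size.

\begin{theorem}\label{thm:graph}
Let $\Delta$ be a graph with no $K_4$ minor, and let all variables be binary. Let $c$ be the length of a longest induced cycle of $\Delta$, with $c=3$ if $\Delta$ is a forest. Then $IP_a(b)=\lfloor LP_a(b)\rfloor$ for all cells $a$ and all feasible margins $b$, and
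$$\gap(A_\Delta)=1-\frac{1}{\lfloor(c-1)/2\rfloor}.$$
In particular, this formula holds for the cycle of length $c$.
\end{theorem}

\begin{proof}
Since $A_\Delta$ is normal, it suffices by Theorem \ref{thm:main}(4) to show that its facet width is $\lfloor(c-1)/2\rfloor$. The graph $\widetilde\Delta$ has no $K_5$ minor. Its induced cycles are those of $\Delta$ together with triangles through the new vertex. The bounds on $x_e$ have width one.

The intersections of cuts with an induced cycle $Z$ are exactly the subsets $T\subseteq Z$ of even size. The slack of such a cut in (\ref{eq:cycle}) is $|S\triangle T|-1$, and $|S\triangle T|$ takes every odd value up to $|Z|$. So half of the slack is the primitive facet functional, and its maximum is $\lfloor(|Z|-1)/2\rfloor$.
\end{proof}

For odd cycles, the number of nonzero slack values found here is one more than the number stated in \cite[Lemma 3.7]{Su}. The classification of compressed cut polytopes in that paper is not affected.

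The gap is now known exactly for normal configurations, and the worst case is known up to a polynomial factor in general. What remains open is the degree of that polynomial. In Example \ref{ex:box} the gap is linear in $d$ and the denominators do not grow with $d$. We do not know whether this is always so, even for $w=2$.

\begin{problem}
Is $\gamma(d,w)=O(d)$ for each fixed $w$? Can the multiplier $K$ in Corollary \ref{cor:denom} be chosen to depend on $w$ alone?
\end{problem}

\end{document}
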